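\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sinc}{sinc}

\title[Solitary waves in long range FPUT lattices]{Solitary waves in long range FPUT lattices: the dispersion threshold, uniqueness and all supersonic speeds}
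\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Preamble}
Functions are real valued. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R)$ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$. The Sobolev spaces are $H^r$, their even subspaces are $E^r$, and $\|F\|_\infty\le\|F\|_{H^1}$. The Fourier multiplier with symbol $\varphi(k)$ is $\varphi(D)$. With $\sinc y:=\sin(y)/y$, the averaging operators are
$$
\A_hF(x):={1\over h}\int_{x-h/2}^{x+h/2}F(y)\,dy=\sinc(hD/2)F(x).
$$
A function is \emph{unimodal} if it is nonnegative, even and nonincreasing on $(0,\infty)$. In that case $\A_hF$ is unimodal too, and $F(x)\le\|F\|_2|x|^{-1/2}$. Unlabelled sums run over $m\ge1$. The notation $F\asymp G$ means $C^{-1}G\le F\le CG$.

\section{Introduction}
This article concerns solitary waves in the Fermi-Pasta-Ulam-Tsingou (FPUT) lattice with interactions of unlimited range,
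\be\label{motion}
\ddot u_j=\sum\left[\Phi_m'(u_{j+m}-u_j)-\Phi_m'(u_j-u_{j-m})\right],\qquad j\in\Z.
\ee
Particle $j$ sits at $u_j(t)$, and particles $m$ sites apart interact through the potential $\Phi_m$. The guiding example is the generalized Calogero-Moser lattice, $\Phi_m(r)=r^{-a}$ with $a>1$. The following is known.
\begin{itemize}
\item For nearest neighbor forces, solitary waves were found variationally in \cite{FW} and as perturbations of the KdV soliton in \cite{FP}. Small waves were analyzed by center manifold reduction in \cite{I}. For forces of longer range see \cite{HML,HM,P}.
\item Ingimarson and Pego \cite{IP2} constructed small near-sonic waves in the Calogero-Moser lattice for $4/3<a<3$. These are locally unique among even profiles. For $a=2$ they found explicit waves of every supersonic speed \cite{IP1}.
\item Akpan and Wright \cite{AW} constructed KdV-type waves for the general lattices they call Type I, again locally unique among even profiles. This covers $a>3$. They left open the existence of a KdV-type wave at $a=3$.
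\item Herrmann, Matthies and Meyer \cite{HMM} obtained unimodal waves of prescribed $L^2$ norm for a class of repulsive lattices which includes $a>3/2$. The speed is a Lagrange multiplier there, and neither the near-sonic limit nor uniqueness is established.
\end{itemize}
We have two goals. The first is to extend the main theorem of \cite{AW} to every order of dispersion in $(1/3,2]$, with weaker assumptions on the potentials. The second is to go beyond perturbation theory for repulsive lattices, by constructing waves of every supersonic speed and classifying those near the speed of sound.

Fix an equilibrium $u_j=r_*j$ and put
$$
f_m(z):=m\left[\Phi_m'(r_*m)-\Phi_m'(r_*m-mz)\right],\quad p_m:=f_m'(0),\quad b_m:=\tfrac12f_m''(0),
$$
and $g_m(z):=f_m(z)-p_mz$.

\begin{assumption}\label{ass}
There is $\delta_*>0$ such that every $f_m$ is $C^2$ on $[-\delta_*,\delta_*]$, and the numbers $\Gamma_m:=\max_{|z|\le\delta_*}|f_m''(z)|$ are summable. The series $\sum p_m$ converges, and $b:=\sum b_m\ne0$.
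\end{assumption}

For $\delta\le\delta_*$ let
$$
\om_m(\delta):=\max_{|z|\le\delta}|f_m''(z)-f_m''(0)|,\qquad\om(\delta):=\sum\om_m(\delta).
$$
By dominated convergence, $\om(\delta)\to0$ as $\delta\to0$. For comparison, \cite{AW} requires $\sum m^2|b_m|<\infty$ and summable Lipschitz constants for the $f_m''$.

\subsection{The dispersion relation and two classes of lattices}
The squared phase speed of linear waves, the speed of sound $c_0$, and the gap between their squares are given by
$$
\lambda(k):=\sum p_m\sinc^2(mk/2),\qquad c_0^2:=\lambda(0),\qquad d(k):=\lambda(0)-\lambda(k).
$$
Since $\sinc^2$ has bounded variation, Abel summation shows that the series converges uniformly. Hence $\lambda$ is continuous and vanishes at infinity.

\begin{definition}
Let $s\in[0,2]$. The lattice is {\bf Type I$_s$} if $d(k)>0$ for all $k\ne0$ and
$$
\lim_{\ep\to0^+}d(\ep k)/d(\ep)=k^s\quad\text{for all }k>0.
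$$
\end{definition}

In other words, $d$ varies regularly at the origin with index $s$. Because $\lambda(2\pi)=0$, such a lattice has $c_0^2>0$. Therefore $\inf_{|k|\ge k_0}d(k)>0$ for each $k_0>0$. The Type I lattices of \cite{AW} are Type I$_2$. So are lattices with $d(k)\sim k^2\log(1/|k|)$, for which $\lambda''(0)$ does not exist.

\begin{definition}
The lattice is {\bf repulsive} if $r_*=1$, every $\Phi_m$ is $C^3$ on $(0,\infty)$, and the following hold.
\begin{enumerate}[(i)]
\item $\Phi_m''\ge0$, and $-\Phi_m'''$ is nonnegative and nonincreasing. Moreover $\Phi_1''>0$ and $\Phi_1'''<0$.
\item $\sum m^2\Phi_m''(m)<\infty$, and $\sum m^3|\Phi_m'''(\eta m)|<\infty$ for all $\eta\in(0,1)$.
\item $\Phi_1(r)\to\infty$ as $r\to0^+$.
\end{enumerate}
\end{definition}

The sign conditions are essentially those of \cite{HMM}. A repulsive lattice satisfies Assumption \ref{ass} with $\delta_*=1/2$.

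Our results can be summarized as follows. Theorem \ref{local} shows that every Type I$_s$ lattice with $s>1/3$ which satisfies Assumption \ref{ass} has small supersonic solitary waves. They are locally unique up to translation, with no parity restriction. This contains the main theorem of \cite{AW} and the existence of the waves in \cite{IP2}, and it settles the case $a=3$.

Theorem \ref{global} shows that a repulsive lattice has a solitary wave of \emph{every} supersonic speed. If it is Type I$_s$ with $s>1/3$, then the waves of Theorem \ref{local} are its only small supersonic waves. If $s>1/2$, they are its only waves of any size with speed slightly above $c_0$. If $s<1/3$, there are no small supersonic waves at all, so the threshold $1/3$ cannot be lowered. These results apply to the Calogero-Moser lattice for all $a>1$; see Corollary \ref{CM}. We know of no earlier existence result for $a\le4/3$.

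\subsection{The traveling wave equation and its long wave limit}
Let $u_j(t)=r_*j-U(j-ct)$ and $w:=U'$, so that $w>0$ means compression. Then
$$
u_{j+m}-u_j=r_*m-m\,\A_mw(j-ct+m/2).
$$
As in \cite{HML}, substituting this into \eqref{motion} and integrating once gives
\be\label{TWE}
c^2w=\sum\A_mf_m(\A_mw).
\ee
With $\mu:=c^2-c_0^2$, this is
\be\label{TWE2}
(\mu+d(D))w=\N(w):=\sum\A_mg_m(\A_mw).
\ee
A \emph{solitary wave} is a nonzero solution $w\in H^1$. We require $|\A_1w|\le\delta_*$ in the setting of Assumption \ref{ass}. For repulsive lattices we require only $\A_1w<1$, which says that the particles stay in order. The same bounds then hold for $\A_mw$, which is an average of translates of $\A_1w$. The wave is \emph{supersonic} if $c>c_0$.

Now let the lattice be Type I$_s$ with $s>1/3$. We let the dispersion relation dictate the scaling. Choose any $\mu=\mu_\ep>0$ with
\be\label{scale}
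\lim_{\ep\to0^+}\mu_\ep/d(\ep)=1,\quad\text{and put}\quad w(x)={\mu\over b}W(\ep x).
\ee
Then \eqref{TWE2} becomes
\be\label{TWE3}
\B_\ep W=\Q_\ep(W,W)+\P_\ep(W),
\ee
where $\B_\ep$ has symbol $B_\ep(k):=1+d(\ep k)/\mu$ and
\begin{align*}
\Q_\ep(V,W)&:=\sum{b_m\over b}\A_{\ep m}\left[(\A_{\ep m}V)(\A_{\ep m}W)\right],\\
\P_\ep(W)&:=\sum\A_{\ep m}h_m(\A_{\ep m}W),\qquad h_m(y):={b\over\mu^2}g_m\Big({\mu y\over b}\Big)-{b_m\over b}y^2.
\end{align*}
All of these maps preserve evenness. The formal limit of \eqref{TWE3} is
\be\label{limit}
\B_0W=W^2,\qquad \B_0:=B_0(D),\qquad B_0(k):=1+|k|^s.
\ee
We use two known facts about this equation.

\begin{theorem}\label{ground}
Let $1/3<s\le2$.
\begin{enumerate}[(a)]
\item {\rm(Frank and Lenzmann \cite{FL})} Equation \eqref{limit} has a positive unimodal solution $W_0\in H^1$ such that the kernel of $\B_0-2W_0$ in $L^2$ is spanned by $W_0'$.
\item {\rm(Fall and Weth \cite[Theorem 1.3]{FaW})} $W_0$ is the only positive even solution of \eqref{limit} in $H^{s/2}$.
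\end{enumerate}
\end{theorem}

For $s=2$ both statements are elementary and $W_0=\frac32\sech^2(x/2)$. Iterating $W_0=\B_0^{-1}W_0^2$ shows that $W_0\in H^r$ for all $r$. Part (b) is needed only in Proposition \ref{compact}.

\section{Core estimates}
In this section and the next, Assumption \ref{ass} and \eqref{scale} hold and the lattice is Type I$_s$ with $s>1/3$.

\subsection{Estimates of $\B_\ep$}
The idea of proving uniform convergence of the inverse symbols goes back to \cite{FP}, and is used in \cite{AW,IP2}. Regular variation alone turns out to be enough for it.

\begin{proposition}\label{B ests}
We have $B_\ep\ge1$. For each $s'\in(0,s)$ there is $C$ such that, for small $\ep$ and all $k$,
\be\label{B low}
B_\ep(k)\ge C^{-1}\min(|k|,1/\ep)^{s'}.
\ee
Furthermore $\tau_\ep:=\sup_k|B_\ep(k)^{-1}-B_0(k)^{-1}|\to0$ as $\ep\to0^+$.
\end{proposition}

\begin{proof}
We apply the uniform convergence theorem and Potter's bound \cite[Theorems 1.5.2 and 1.5.6]{BGT} to $x\mapsto d(1/x)$. The first says that $d(\ep k)/d(\ep)\to|k|^s$ uniformly on bounded sets. The second provides $k_0\in(0,1)$ with
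$$
d(y)/d(\ep)\ge\tfrac12(y/\ep)^{s'}\quad\text{for }0<\ep\le y\le k_0.
$$
This gives \eqref{B low} for $1\le|k|\le k_0/\ep$. For $|k|\ge k_0/\ep$ we have $d(\ep k)\ge C^{-1}d(k_0)\ge C^{-1}\ep^{-s'}d(\ep)$. For $|k|\le1$ the bound is trivial.

By \eqref{B low}, both $1/B_\ep$ and $1/B_0$ are at most $CK^{-s'}$ on $|k|\ge K$ once $\ep\le1/K$. On $|k|\le K$ their difference tends to zero uniformly. Since $K$ is arbitrary, $\tau_\ep\to0$.
\end{proof}

\subsection{Estimates of $\A_h$ and $\Q_\ep$}
The operator $\A_h$ has norm at most one on each $L^p$ and each $H^r$. From its symbol we read off, for $r\in\R$ and $0\le t\le2$,
\begin{align}
\|\A_hF\|_{H^{r+1}}&\le C(1+h^{-1})\|F\|_{H^r},\label{A smooth}\\
\|(\A_h-1)F\|_{H^{r-t}}&\le C\min(1,h)^t\|F\|_{H^r}.\label{A diff}
\end{align}
The factor $\min(1,h)$ is what frees us from moment conditions on $b_m$. Put
$$
q_\ep(t):=\sum|b_m|\min(1,\ep m)^t.
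$$
For each $t>0$, dominated convergence gives $q_\ep(t)\to0$ as $\ep\to0^+$.

\begin{proposition}\label{Q ests}
For $r=0,1$ we have
\begin{gather}
\begin{gathered}
\|\Q_\ep(V,W)\|_{H^1}\le C\|V\|_{H^1}\|W\|_{H^1},\\
\|\Q_\ep(V,W)\|_2\le C\|V\|_\infty\|W\|_2,
\end{gathered}\label{Q1}\\
\|\Q_\ep(V,V)-V^2\|_{H^1}\le Cq_\ep(2)\|V\|_{H^3}^2,\label{Q2}\\
\|\B_0^{-1}(\Q_\ep(W_0,V)-W_0V)\|_{H^r}\le Cq_\ep(s)\|V\|_{H^r}.\label{Q3}
\end{gather}
\end{proposition}

\begin{proof}
Estimate \eqref{Q1} follows from $\sum|b_m|<\infty$. For the others we use the splitting from \cite{AW}:
\begin{multline*}
\A_h[(\A_hW)(\A_hV)]-WV=(\A_h-1)[(\A_hW)(\A_hV)]\\
+[(\A_h-1)W]\A_hV+W(\A_h-1)V.
\end{multline*}
If $W=V$, then \eqref{A diff} with $t=2$ bounds each term in $H^1$ by $C\min(1,h)^2\|V\|_{H^3}^2$.

If $W=W_0$, each term is bounded in $H^{r-s}$ by $C\min(1,h)^s\|V\|_{H^r}$. For the first and third terms, use \eqref{A diff} with $t=s$ and the fact that multiplication by $W_0$ is bounded on every Sobolev space. For the second, use $\|(\A_h-1)W_0\|_{H^1}\le C\min(1,h)^2$.

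Now take $h=\ep m$, multiply by $b_m/b$ and sum. Since $\B_0^{-1}$ maps $H^{r-s}$ to $H^r$, we obtain \eqref{Q2} and \eqref{Q3}.
\end{proof}

\subsection{Estimates of $\P_\ep$}
\begin{proposition}\label{P ests}
Let $R\mu\le|b|\delta_*$. Then $\P_\ep(0)=0$ and
$$
\|\P_\ep(W)-\P_\ep(\tilde W)\|_{H^r}\le CR\,\om(R\mu/|b|)\,\|W-\tilde W\|_{H^r}.
$$
This holds for $r=0$ if $\|W\|_\infty,\|\tilde W\|_\infty\le R$, and for $r=1$ if $\|W\|_{H^1},\|\tilde W\|_{H^1}\le R$.
\end{proposition}

\begin{proof}
We have $h_m(0)=h_m'(0)=0$. On $[-R,R]$ we have $|h_m''|\le\om_m(R\mu/|b|)/|b|$, and so $|h_m'|\le R\,\om_m(R\mu/|b|)/|b|$. Summing over $m$ gives the case $r=0$. For $r=1$, apply the same bounds to
$$
(h_m(V)-h_m(\tilde V))'=h_m'(V)(V-\tilde V)'+(h_m'(V)-h_m'(\tilde V))\tilde V'
$$
with $V=\A_{\ep m}W$ and $\tilde V=\A_{\ep m}\tilde W$.
\end{proof}

\section{Solitary waves}
We follow the fixed point scheme of \cite{FP,HML,AW,IP2}. Put $R_0:=\|W_0\|_{H^1}+1$ and
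\be\label{rho}
\rho_\ep:=\tau_\ep+q_\ep(2)+\om(R_0\mu_\ep/|b|).
\ee
This quantity is positive and tends to zero with $\ep$. Define
$$
\L_\ep V:=V-2\B_\ep^{-1}\Q_\ep(W_0,V),\qquad\L_0V:=V-2\B_0^{-1}(W_0V).
$$
By Proposition \ref{B ests}, \eqref{Q1} and \eqref{Q3}, $\L_\ep\to\L_0$ in operator norm on both $L^2$ and $H^1$.

The functions $1/B_0$, $W_0$ and $W_0'$ are continuous and vanish at infinity. Hence $V\mapsto\B_0^{-1}(W_0V)$ is compact on $L^2$ and on $H^1$. The kernel of $\L_0$ is spanned by the odd function $W_0'$. By the Fredholm alternative, $\L_0$ is invertible on $E^1$, and it is bounded below on the orthogonal complement of $W_0'$ in $L^2$. Therefore, for small $\ep$,
\be\label{L inv}
\|\L_\ep^{-1}\|_{E^1\to E^1}\le C,\qquad\|V\|_2\le C\|\L_\ep V\|_2\ \text{ if }\langle V,W_0'\rangle=0.
\ee

For $V\in E^1$, the function $W=W_0+V$ solves \eqref{TWE3} exactly when
$$
V=\M_\ep(V):=\L_\ep^{-1}\Big(\mathcal R_\ep+\B_\ep^{-1}\big[\Q_\ep(V,V)+\P_\ep(W_0+V)\big]\Big),
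$$
where
$$
\mathcal R_\ep:=\B_\ep^{-1}\big(\Q_\ep(W_0,W_0)-W_0^2\big)+(\B_\ep^{-1}-\B_0^{-1})W_0^2.
$$
Propositions \ref{B ests}--\ref{P ests} give $\|\M_\ep(0)\|_{H^1}\le C_1\rho_\ep$. On the unit ball of $E^1$ they also give
$$
\|\M_\ep(V)-\M_\ep(\tilde V)\|_{H^1}\le C\big(\|V\|_{H^1}+\|\tilde V\|_{H^1}+\rho_\ep\big)\|V-\tilde V\|_{H^1}.
$$
For small $\ep$, then, $\M_\ep$ is a contraction of the ball of radius $2C_1\rho_\ep$. Its fixed point yields a solution $W_\ep\in E^1$ of \eqref{TWE3}.

Let $w$ be the corresponding solution of \eqref{TWE2}. By \eqref{A smooth}, the functions $\A_mw$ are bounded in $H^2$ uniformly in $m$. Hence $\|g_m(\A_mw)\|_{H^2}\le C(w)\Gamma_m$. A second use of \eqref{A smooth} gives $\N(w)\in H^3$, and so $w\in H^3$.

We turn to uniqueness. Let $W\in L^2$ be any solution of \eqref{TWE3} with $\|W-W_0\|_\infty\le\kappa$, where $\kappa$ is small. Since $W_0'\in L^1$,
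$$
\langle W(\cdot+t),W_0'\rangle=t\|W_0'\|_2^2+O(t^2)+O(\kappa).
$$
The left side is continuous in $t$, so it vanishes at some $t=O(\kappa)$. After this translation we have $\langle W,W_0'\rangle=0$ and $\|W-W_0\|_\infty\le C\kappa\le1$. The difference $V:=W-W_\ep$ is orthogonal to $W_0'$ and satisfies
$$
\L_\ep V=\B_\ep^{-1}\big[\Q_\ep(W+W_\ep-2W_0,V)+\P_\ep(W)-\P_\ep(W_\ep)\big].
$$
Now \eqref{L inv}, \eqref{Q1} and Proposition \ref{P ests} give $\|V\|_2\le C(\kappa+\rho_\ep)\|V\|_2$. So $V=0$ if $\kappa$ and $\ep$ are small. This proves our first main result.

\begin{theorem}\label{local}
Suppose that Assumption \ref{ass} holds, that the lattice is Type I$_s$ with $1/3<s\le2$, and that $\mu_\ep/d(\ep)\to1$. There are $\ep_*,\kappa,C>0$ such that the following hold for $0<\ep<\ep_*$.
\begin{enumerate}[(a)]
\item There is $W_\ep\in E^3$ with $\|W_\ep-W_0\|_{H^1}\le C\rho_\ep$ such that
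$$
w(x)={\mu_\ep\over b}W_\ep(\ep x)\quad\text{is a solitary wave with}\quad c^2=c_0^2+\mu_\ep.
$$
Here $\rho_\ep$ is given by \eqref{rho} and tends to zero with $\ep$.
\item Every solution $W\in L^2$ of \eqref{TWE3} with $\|W-W_0\|_\infty\le\kappa$ is a translate of $W_\ep$.
\end{enumerate}
\end{theorem}

Every speed $c$ slightly above $c_0$ is attained: take $\mu_\ep=d(\ep)$, and let $\ep$ be the least positive solution of $d(\ep)=c^2-c_0^2$. We denote the resulting wave by $w^c$.

\section{Repulsive lattices}
Throughout this section the lattice is repulsive, $c>c_0$, and $z_m:=\A_mw$. On $(-\infty,1)$ we have $f_m'\ge0$, and $f_m''$ is nonnegative and nondecreasing. In particular $g_m\ge0$, and
\be\label{convex}
g_m(z)\ge b_mz^2,\qquad f_m'(z)\ge p_m+2b_mz\qquad\text{for }0\le z<1.
\ee
Also $f_1'>0$ and $b_1>0$. The sums of $f_m(T)$, $f_m'(T)$ and $f_m''(T)$ converge for each $T\in[0,1)$.

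Let $\chi(y):=1-\sinc^2(y/2)\asymp\min(1,y^2)$. From $d(k)=\sum p_m\chi(mk)$ we get
\be\label{d bounds}
d(k)\asymp\sum p_m\min(1,m^2k^2)\ge p_1\min(1,k^2),\qquad d(\ep k)\le C(1+k^2)d(\ep).
\ee
Finally, $(\mu+d(D))^{-1}=\sum_{n\ge0}c^{-2n-2}\lambda(D)^n$ is convolution with a finite positive measure. For a solitary wave, $\N(w)$ is nonnegative and integrable. Hence every supersonic solitary wave satisfies $w\ge0$ and $w\in L^1$. By \eqref{TWE} and \eqref{A smooth}, it also lies in $H^2$.

\subsection{Existence at every supersonic speed}
We first show that waves of bounded speed stay away from the singularity of $\Phi_1$. The statement is phrased so that it also applies to a truncated equation.

\begin{lemma}\label{apriori}
For each $c_1>c_0$ there is $T\in(0,1)$ with the following property. Suppose that $c_0<c\le c_1$, that $0\le w\in H^1$, and that $c^2w=\sum\A_m\phi_m$, where
$$
\phi_m\ge0,\qquad\phi_1\ge b_1z_1^2,\qquad\phi_1\ge f_1(\min(z_1,T)).
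$$
Then $w\le2z_1$ and $z_1<T$. In particular, both bounds hold for every solitary wave with speed in $(c_0,c_1]$.
\end{lemma}

\begin{proof}
The kernel of $\A_1\A_m$ is pointwise at least half that of $\A_m$. Applying $\A_1$ to the equation therefore gives $w\le2z_1$.

Let $M:=\max z_1$, attained at $x_0$. Then $|z_1'(x)|=|w(x+\frac12)-w(x-\frac12)|\le2M$, and
$$
\int_{|x-x_0|\le1/2}\phi_1\,dx\le c^2w(x_0)\le2c_1^2M.
$$
Since $z_1\ge M/2$ within distance $1/4$ of $x_0$, we get $b_1M^2/8\le2c_1^2M$. So $M\le M_0:=\max(1,16c_1^2/b_1)$.

If $M\ge T$, then $\phi_1(x_0+y)\ge f_1(T-2M_0y)$ for $0\le y\le T/(2M_0)$. Hence
$$
4c_1^2M_0^2\ge\int_0^Tf_1(z)\,dz=\Phi_1(1-T)-\Phi_1(1)+T\Phi_1'(1).
$$
The right side tends to infinity as $T\to1$. We fix $T$ so that this inequality fails.
\end{proof}

\begin{proposition}\label{exist}
For every $c>c_0$ there is a solitary wave of speed $c$.
\end{proposition}

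\begin{proof}
We use Nehari's method, as is common for lattices (see \cite{P}). Compactness comes from unimodality, as in \cite{H,HM,HMM}.

Take $T$ from Lemma \ref{apriori} with $c_1=c$. Let $\tilde g_m$ be the odd function with $\tilde g_m'(0)=0$ and $\tilde g_m''(z)=f_m''(\min(z,T))$ for $z>0$. Let $\tilde G_m(z):=\int_0^z\tilde g_m$. For $z>0$, the quotient $\tilde g_m(z)/z^2=\int_0^1(1-t)\tilde g_m''(tz)\,dt$ is nondecreasing and lies in $[b_m,f_m''(T)]$. Consequently, for all $z$,
\be\label{AR}
3\tilde G_m(z)\le z\tilde g_m(z),\qquad2z\tilde g_m(z)\le z^2\tilde g_m'(z).
\ee
On $L^2$ define
$$
X(w):=\langle(\mu+d(D))w,w\rangle,\qquad\G(w):=\sum\int\tilde G_m(z_m),\qquad J:=\tfrac12X-\G.
$$
Because $\|z_m\|_\infty\le\|w\|_2$, the functional $\G$ is $C^2$ and $\G'(w)w\le C\|w\|_2^3$.

If $w\ne0$ then $z_1\ne0$, so $t^{-1}\G'(tw)w$ increases strictly from $0$ to $\infty$ with $t>0$. Thus the ray through $w$ meets
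$$
\Sigma:=\{w\ne0:X(w)=\G'(w)w\}
$$
exactly once, at the point where $J$ is maximal on that ray. On $\Sigma$ we have $\|w\|_2\ge C^{-1}$, and $J\ge X/6\ge\mu\|w\|_2^2/6$ by \eqref{AR}. Let $j:=\inf_\Sigma J$.

We claim that symmetric decreasing rearrangement $w\mapsto w^*$ does not increase $J$. We have $J(w)=\frac{c^2}2\|w\|_2^2-\sum\int\tilde F_m(z_m)$, where $\tilde F_m(z):=\frac12p_mz^2+\tilde G_m(z)$ is even and convex. Let $F^\circ$ be the Legendre transform of $\tilde F_m$, and let $\phi:=\tilde F_m'(z_m)\in L^2$. The Riesz rearrangement inequality \cite[Theorem 3.7]{LL} and Young's inequality give
\begin{align*}
\int\tilde F_m(z_m)=\langle\phi,\A_mw\rangle-\int F^\circ(\phi)&\le\langle\phi^*,\A_mw^*\rangle-\int F^\circ(\phi^*)\\
&\le\int\tilde F_m(\A_mw^*).
\end{align*}
This proves the claim. If $w\in\Sigma$ and $tw^*\in\Sigma$, it follows that $J(tw^*)\le J(tw)\le J(w)$.

So there is a minimizing sequence of unimodal $w_n\in\Sigma$. It is bounded, and we may assume that it converges weakly in $L^2$ to some $w\ge0$. Then $\A_mw_n\to\A_mw$ pointwise, with $0\le\A_mw_n\le C\min(1,|x|^{-1/2})$. The cube of this bound is integrable. Dominated convergence gives $\G(tw_n)\to\G(tw)$ and $\G'(w_n)w_n\to\G'(w)w$. The latter limit is positive, so $w\ne0$. For every $t>0$,
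$$
J(tw)\le\liminf J(tw_n)\le\lim J(w_n)=j.
$$
Hence the multiple of $w$ on $\Sigma$ is a minimizer. Call it $w$ again.

The constraint $K(w):=J'(w)w$ satisfies $K'(w)w\le-X(w)<0$ by \eqref{AR}. So $J'(w)=\ell K'(w)$ for some $\ell\in\R$, and testing with $w$ gives $\ell=0$. Thus $c^2w=\sum\A_m\tilde F_m'(z_m)$, and $w\in H^1$ by \eqref{A smooth}. Lemma \ref{apriori} gives $0\le z_m<T$. On this range $\tilde F_m'=f_m$, so $w$ solves \eqref{TWE}.
\end{proof}

\subsection{The shape of a solitary wave}
The next proof adapts the method of moving planes for integral equations \cite{CLO}. Inequality \eqref{odd} is a lattice analogue of the Picone inequality for odd functions in \cite{FaW}.

\begin{proposition}\label{shape}
After a translation, every supersonic solitary wave $w$ is even and positive, with $w'<0$ on $(0,\infty)$. It then satisfies
\be\label{odd}
2\sum b_m\int z_m(\A_m\phi)^2\le\langle(\mu+d(D))\phi,\phi\rangle\quad\text{for all odd }\phi\in L^2.
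\ee
\end{proposition}

\begin{proof}
If $v$ is odd and $x>0$, then $\A_mv(x)=m^{-1}\int_{|x-m/2|}^{x+m/2}v$. So on odd functions, $\A_m$ is an integral operator on $(0,\infty)$ with kernel
$$
k_m(x,y)=m^{-1}\mathbf 1\{|x-y|<m/2<x+y\}.
$$
This kernel is symmetric, and satisfies $0\le k_m\le1$ and $\int k_m\,dy\le1$.

We need a strong maximum principle. Suppose that $v$ is odd, continuous and nonnegative on $(0,\infty)$, and that
\be\label{lin}
c^2v=\sum\A_m[\sigma_m\A_mv]\quad\text{with }\sigma_m\text{ even},\ \sigma_m\ge0,\ \sigma_1>0.
\ee
If $v(x)=0$ for some $x>0$, the term $m=1$ forces $\A_1v=0$ on $(|x-\frac12|,x+\frac12)$. This in turn forces $v=0$ on $(\max(0,x-1),x+1)$. So the zero set of $v$ is open and closed in $(0,\infty)$, and either $v\equiv0$ or $v>0$ there.

For $\ell\in\R$ put
$$
v_\ell(x):=w(\ell-x)-w(\ell+x),\qquad n(\ell):=\sup_{x>0}\max(-v_\ell(x),0).
$$
Then $v_\ell$ solves \eqref{lin}, where $\sigma_m(x)$ is the mean value of $f_m'$ between $z_m(\ell+x)$ and $z_m(\ell-x)$. Let $T:=\max z_1$. Choose $\eta>0$ with $\sum f_m'(\eta)<c^2$. Then choose $R$ with $z_m\le\eta$ on $[R,\infty)$ for all $m$. This is possible because each $z_m$ vanishes at infinity and $z_m\le m^{-1/2}\|w\|_2$.

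Let $S_m(\ell):=\{x>0:\A_mv_\ell(x)<0\}$. On this set $z_m(\ell-x)<z_m(\ell+x)$, so $\sigma_m(x)\le f_m'(z_m(\ell+x))$. Also $|\A_mv_\ell|\le n(\ell)$ there. Hence \eqref{lin} gives
\be\label{planes}
c^2n(\ell)\le n(\ell)\sum\Big[f_m'(\eta)+f_m'(T)\,\big|S_m(\ell)\cap(0,R-\ell)\big|\Big].
\ee
In particular $n=0$ on $[R,\infty)$.

Let $\ell_0$ be the infimum of those $\ell$ for which $n=0$ on $[\ell,\infty)$. It is finite, since otherwise $w$ would be nonincreasing on $\R$. By continuity $n(\ell_0)=0$.

Suppose that $v_{\ell_0}\not\equiv0$. Then $v_{\ell_0}>0$ on $(0,\infty)$, and so $\A_mv_{\ell_0}>0$ there. Each measure in \eqref{planes} therefore tends to zero as $\ell\to\ell_0$. By dominated convergence, \eqref{planes} forces $n(\ell)=0$ for all $\ell$ near $\ell_0$, which contradicts the choice of $\ell_0$. So $w$ is symmetric about $\ell_0$ and nonincreasing on $[\ell_0,\infty)$. Translate so that $\ell_0=0$.

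Now $v:=-w'$ solves \eqref{lin} with $\sigma_m=f_m'(z_m)$. Hence $v>0$ on $(0,\infty)$, and $w>0$. The operator on the right of \eqref{lin} has a symmetric nonnegative kernel on $(0,\infty)$. Integrate the inequality
$$
2\phi(x)\phi(y)\le\phi(x)^2{v(y)\over v(x)}+\phi(y)^2{v(x)\over v(y)}
$$
against this kernel. The result is $\sum\int f_m'(z_m)(\A_m\phi)^2\le c^2\|\phi\|_2^2$, and \eqref{convex} then gives \eqref{odd}.
\end{proof}

\subsection{Waves of small amplitude}
In this subsection the lattice is also Type I$_s$. We consider a sequence of unimodal supersonic solitary waves $w=w_n$ with $\delta:=\|w\|_\infty\to0$. We suppress the index $n$, and constants do not depend on it. Put
$$
X:=\langle(\mu+d(D))w,w\rangle,\qquad Y:=\langle d(D)w,w\rangle\le X.
$$
For \eqref{limit}, the Pohozaev identity reads $3sY=X$, and it is the source of the restriction $s>1/3$ in \cite{FL}. The lattice has no scaling symmetry, but the identity survives asymptotically.

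\begin{lemma}\label{poho}
We have $X\asymp\|w\|_3^3$, $\mu\le C\delta$ and $3sY/X\to1$.
\end{lemma}

\begin{proof}
Testing \eqref{TWE2} with $w$ gives $X=\sum\int z_mg_m(z_m)$. This is at most $C\|w\|_3^3$. It is at least $b_1\|z_1\|_3^3\ge b_1\|w\|_3^3/8$, by Lemma \ref{apriori}. Moreover $\mu\|w\|_2^2\le X\le C\delta\|w\|_2^2$, so $\mu\le C\delta$.

Since $w$ is unimodal and integrable, $xw'\in L^1$. Integration by parts gives $\A_m(xw')=xz_m'+\S_mw$, where
$$
\S_mw(x):=\tfrac12\big[w(x+m/2)+w(x-m/2)\big]-\A_mw(x).
$$
Multiply \eqref{TWE} by $xw'$ and integrate. With $G_m(z):=\int_0^zg_m$, we find
$$
-{c^2\over2}\|w\|_2^2=-\sum\int\Big({p_m\over2}z_m^2+G_m(z_m)\Big)+\sum\langle f_m(z_m),\S_mw\rangle.
$$
The symbol of $\S_m$ is $\cos(mk/2)-\sinc(mk/2)$. So the symbol of $\sum p_m\A_m\S_m$ is $-\frac12kd'(k)$, which is bounded. Writing $Z:=\langle Dd'(D)w,w\rangle$, we arrive at
\be\label{P id}
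\tfrac12X-\tfrac12Z=\sum\int G_m(z_m)-\sum\langle g_m(z_m),\S_mw\rangle.
\ee

For $0\le z\le\delta$ we have $|G_m(z)-\frac13zg_m(z)|\le\om_m(\delta)z^3$. Thus the first sum in \eqref{P id} equals $\frac13X+o(X)$.

For the second sum, \eqref{d bounds} gives $\|\S_mw\|_2^2\le Cm^2Y$. Also $\|\S_mw\|_\infty\le2\delta$ and $\|\S_mw\|_3\le2\|w\|_3$. Hence $\|\S_mw\|_3^3\le C\min(1,m^2\delta)X$. By H\"older's inequality,
$$
\sum|\langle g_m(z_m),\S_mw\rangle|\le CX\sum\Gamma_m\min(1,m^2\delta)^{1/3}=o(X).
$$

It remains to compare $Z$ with $sY$. The function $e(k):=k^2d(k)$ is convex, because $e''(k)=2\sum p_m(1-\cos mk)$. The convex functions $e(\ep k)/e(\ep)$ converge to $k^{2+s}$ on $(0,\infty)$, so their derivatives at $k=1$ converge to $2+s$. This says that $kd'(k)/d(k)\to s$ as $k\to0$.

Given $\eta>0$, choose $k_0$ with $|kd'-sd|\le\eta d$ on $|k|\le k_0$. By \eqref{TWE2}, the part of $w$ with frequencies $|k|\ge k_0$ has squared $L^2$ norm at most
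$$
C_\eta\|\N(w)\|_2^2\le C_\eta\|w\|_4^4\le C_\eta\delta X.
$$
So $|Z-sY|\le(\eta+C_\eta\delta)X$, and therefore $Z=sY+o(X)$. Inserting these three estimates in \eqref{P id} gives $\frac16X-\frac s2Y=o(X)$.
\end{proof}

\begin{proposition}\label{compact}
Suppose that $s>1/3$. Let $\ep$ be the least positive solution of $d(\ep)=\mu$, and define $W$ by \eqref{scale}. Then $W\to W_0$ uniformly along the sequence.
\end{proposition}

\begin{proof}
Since $\mu\le C\delta$, we have $\ep\to0$ and $W(0)=b\delta/\mu\ge C^{-1}$. All statements below are for large $n$.

\emph{Step 1: an $L^3$ estimate.} Because $3s>1$, Lemma \ref{poho} gives $\mu\|w\|_2^2=X-Y\ge C^{-1}\|w\|_3^3$. After rescaling,
\be\label{32}
\|W\|_3^3\le C\|W\|_2^2.
\ee

\emph{Step 2: the profile has no wide plateau.} Fix an odd $\phi\in C_c^\infty$ with $\|\phi\|_2=1$ and $\langle|D|^s\phi,\phi\rangle\le1/5$. Choose $K$ so that its support lies in $[1-K,K-1]$. Rescaling \eqref{odd} gives
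$$
2\sum{b_m\over b}\int(\A_{\ep m}W)(\A_{\ep m}\phi)^2\le\langle\B_\ep\phi,\phi\rangle.
$$
If $\ep m\le1$, then $\A_{\ep m}W\ge W(K)$ on the support of $\A_{\ep m}\phi$. So the left side is at least $(2-o(1))W(K)$. By \eqref{d bounds} and dominated convergence, the right side tends to $\langle\B_0\phi,\phi\rangle\le6/5$. Hence $W(K)\le2/3$.

\emph{Step 3: a bound in $L^2$.} Integrating \eqref{TWE2} over $\R$ gives
$$
\mu\int w=\sum\int g_m(z_m)\le(b+\om(\delta))\|w\|_2^2.
$$
So $\int W\le\frac54\|W\|_2^2$. With Step 2,
$$
\|W\|_2^2\le\int_{-K}^KW^2+{2\over3}\int W\le C\|W\|_3^2+{5\over6}\|W\|_2^2.
$$
By \eqref{32}, $\|W\|_2^2\le C\|W\|_2^{4/3}$. Therefore $\|W\|_2$ and $\|W\|_3$ are bounded.

\emph{Step 4: a bound in $H^1$.} Differentiate \eqref{TWE2}, test with $w'$ and rescale. Since $0\le g_m'(z)\le\Gamma_mz$ on $[0,\delta]$, H\"older's inequality gives
$$
\langle\B_\ep W',W'\rangle\le C\sum\Gamma_m\|W\|_3\|\A_{\ep m}W'\|_3^2.
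$$
Put $\vartheta(k):=\min(|k|,1/\ep)^{1/3}$. We have the Sobolev inequality $\|F\|_3^2\le C\langle|D|^{1/3}F,F\rangle$, and $|k|^{1/3}\sinc^2(\ep mk/2)\le4\vartheta(k)$. Thus
$$
\langle\B_\ep W',W'\rangle\le C_2\langle\vartheta(D)W',W'\rangle.
$$
By \eqref{B low} with $s'\in(1/3,s)$, there is a fixed $K_1$ such that $C_2\vartheta\le\frac12B_\ep$ on $|k|\ge K_1$. Absorbing these frequencies on the left, we get $\frac12\|W'\|_2^2\le C_2K_1^{7/3}\|W\|_2^2$.

\emph{Step 5: the limit.} The profiles are bounded in $H^1$ and satisfy $W\le C|x|^{-1/2}$. So every subsequence has a further subsequence which converges uniformly, and weakly in $H^1$, to a unimodal $W_\infty$ with $W_\infty(0)>0$.

By \eqref{Q1}, \eqref{Q2} and density, $\Q_\ep(W_\infty,W_\infty)\to W_\infty^2$ in $L^2$. By \eqref{Q1}, $\Q_\ep(W-W_\infty,W+W_\infty)\to0$ in $L^2$. By Proposition \ref{P ests}, $\P_\ep(W)\to0$ in $L^2$. Proposition \ref{B ests} now lets us pass to the limit in \eqref{TWE3}, and we obtain $W_\infty=\B_0^{-1}W_\infty^2$.

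The kernel of $\B_0^{-1}$ is strictly positive \cite{FL}, so $W_\infty>0$. Theorem \ref{ground}(b) gives $W_\infty=W_0$.
\end{proof}

\subsection{The sonic limit}
We now drop the smallness assumption. The next proof is a version of the test function method for Liouville theorems \cite{MP}.

\begin{lemma}\label{sonic}
Let $w_n$ be unimodal supersonic solitary waves with speeds $c_n\to c_0$. A subsequence converges locally uniformly to a bounded unimodal solution $w_*$ of \eqref{TWE} with $c=c_0$ and $\max\A_1w_*<1$. It satisfies $w_*(x)\le Cd(1/x)$ for $x\ge1$. If $d(k)=O(|k|^{1/2})$, then $w_*\equiv0$.
\end{lemma}

\begin{proof}
By Lemma \ref{apriori}, $w_n\le2$ and $\A_mw_n\le T<1$, with $T$ independent of $n$. Differentiating \eqref{TWE} gives $c_0^2|w_n'|\le\sum f_m(T)$. The Arzel\`a-Ascoli theorem provides the limit $w_*$, and it solves \eqref{TWE} by dominated convergence.

For $R\ge1$ let $\psi(x):=\sinc^2(x/2R)=\int_{-1}^1(1-|k|)e^{ikx/R}\,dk$, and write $w=w_n$. The function $(\mu+d(D))^{-1}\psi$ is nonnegative. For $|x|\le R$, by \eqref{d bounds}, it satisfies
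$$
(\mu+d(D))^{-1}\psi(x)=\int_{-1}^1{(1-|k|)\cos(kx/R)\over\mu+d(k/R)}\,dk\ge{\cos1\over\mu+Cd(1/R)}.
$$
Next, $\N(w)\ge b_1\A_1[z_1^2]\ge\frac14b_1\A_1[w^2]$, and so $\int_{-R}^R\N(w)\ge\frac18b_1\int_{-R}^Rw^2$. Unimodality and $\int\psi=2\pi R$ give $\langle w,\psi\rangle\le(1+\pi)\int_{-R}^Rw$.

Insert these three facts in the identity $\langle w,\psi\rangle=\langle\N(w),(\mu+d(D))^{-1}\psi\rangle$ and let $n\to\infty$. We obtain
\be\label{liouville}
\int_{-R}^Rw_*^2\le Cd(1/R)\int_{-R}^Rw_*.
\ee
By the Cauchy-Schwarz inequality, $\int_{-R}^Rw_*^2\le CR\,d(1/R)^2$. This gives $w_*(R)\le Cd(1/R)$.

If $d(k)=O(|k|^{1/2})$, the same bound gives $w_*\in L^2$. For any $L^2$ function, $R^{-1/2}\int_{-R}^Rw_*\to0$ as $R\to\infty$. So the right side of \eqref{liouville} tends to zero, and $w_*\equiv0$.
\end{proof}

We can now assemble our second main result.

\begin{theorem}\label{global}
Let the lattice be repulsive.
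\begin{enumerate}[(a)]
\item There is a solitary wave of every speed $c>c_0$. Every supersonic solitary wave is a translate of a positive even function which is strictly decreasing on $(0,\infty)$.
\item If the lattice is Type I$_s$ with $s>1/3$, there is $\delta_0>0$ such that every solitary wave with speed $c>c_0$ and $\|w\|_\infty\le\delta_0$ is a translate of $w^c$.
\item Suppose in addition that $d(k)=O(|k|^{1/2})$, which is automatic if $s>1/2$. Then there is $c_1>c_0$ such that every solitary wave with speed $c\in(c_0,c_1)$ is a translate of $w^c$.
\item If the lattice is Type I$_s$ with $s<1/3$, there is $\delta_0>0$ such that every supersonic solitary wave has $\|w\|_\infty\ge\delta_0$. Moreover, \eqref{TWE} with $c=c_0$ has a nonzero, continuous, unimodal solution $w_*$ with $w_*(x)\le Cd(1/x)$ for $x\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Propositions \ref{exist} and \ref{shape}. In the other parts we may therefore assume that all waves are unimodal.

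If (b) failed, there would be counterexamples with amplitudes tending to zero. By Proposition \ref{compact}, their rescaled profiles would converge uniformly to $W_0$. This contradicts Theorem \ref{local}(b).

If (c) failed, there would be counterexamples with $c_n\to c_0$. By (b) they would satisfy $w_n(0)>\delta_0$. This contradicts Lemma \ref{sonic}.

For (d), a sequence of waves with amplitudes tending to zero would give $1=\lim3sY/X\le3s<1$ by Lemma \ref{poho}. So $\delta_0$ exists. Applying Lemma \ref{sonic} to the waves from (a) gives $w_*$, with $w_*(0)\ge\delta_0$.
\end{proof}

The alternative between (b) and (d) resembles the one found by Moroz and Muratov \cite{MM} for scalar field equations with a vanishing parameter.

\section{Examples}

\subsection{The Type I lattices of Akpan and Wright}
In the notation of \cite{AW}, we have $p_m=\alpha_mm^2$, $b_m=-\beta_mm^3$ and $\om_m(\delta)\le6\gamma_mm^4\delta$. They assume that $\sum|\beta_m|m^5$ and $\sum\gamma_mm^4$ converge and that $b\ne0$. Together with the existence of $c_0$, this implies Assumption \ref{ass}, as well as $q_\ep(2)=O(\ep^2)$ and $\om(\delta)=O(\delta)$.

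Their Type I condition gives $d(k)>0$ for $k\ne0$, and
$$
d(k)=-\tfrac12\lambda''(0)k^2+O(|k|^{2+\sigma})\quad\text{with }\lambda''(0)<0,\ \sigma\in(0,2].
$$
So the lattice is Type I$_2$, and we may take $\mu_\ep=-\frac12\lambda''(0)\ep^2$. For $|k|\le k_0/\ep$ with $k_0$ small, we have $B_\ep\asymp B_0$ and $|B_\ep-B_0|\le C\ep^\sigma|k|^{2+\sigma}$. For larger $|k|$, both $1/B_\ep$ and $1/B_0$ are $O(\ep^2)$. Hence $\rho_\ep=O(\ep^\sigma)$.

Theorem \ref{local} thus returns the main theorem of \cite{AW} with the same rate and regularity. Uniqueness now holds, up to translation, in a fixed $L^\infty$ neighborhood of $W_0$. In \cite{AW} it holds among even functions in an $H^1$ ball of radius $O(\ep^\sigma)$.

\subsection{Calogero-Moser lattices}
Let $\Phi_m(r)=r^{-a}$ with $a>1$, and let $r_*=1$. This lattice is repulsive, with
\begin{gather*}
f_m(z)=am^{-a}\big[(1-z)^{-a-1}-1\big],\\
c_0^2=a(a+1)\zeta(a),\qquad b=\tfrac12(a+2)c_0^2,
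\end{gather*}
where $\zeta$ is the Riemann zeta function. We have $d(k)=a(a+1)\sum m^{-a}\chi(mk)$, where $\chi(y)=y^2/12+O(y^4)$. As $k\to0^+$,
$$
d(k)=\begin{cases}
(1+o(1))\,a(a+1)\,k^{a-1}\int_0^\infty y^{-a}\chi(y)\,dy,&1<a<3,\\[3pt]
k^2\log(1/k)+O(k^2),&a=3,\\[3pt]
(1+o(1))\,\frac1{12}a(a+1)\zeta(a-2)\,k^2,&a>3.
\end{cases}
$$
The first line is the convergence of a Riemann sum, as in \cite{IP2}. The third follows from dominated convergence. For the second, split the sum at $m=1/k$ and use $\sum m^{-3}\min(1,mk)^4=O(k^2)$. So the lattice is Type I$_s$ with $s=\min(a-1,2)$.

We compute the rate in Theorem \ref{local} when $a=3$. Put $L:=\log(1/\ep)$ and $\mu_\ep:=\ep^2L$. For $|k|\le\ep^{-1/2}$ we have
$$
B_\ep(k)\ge C^{-1}B_0(k),\qquad|B_\ep(k)-B_0(k)|\le CL^{-1}k^2\big(1+\big|\log|k|\big|\big).
$$
For larger $|k|$, \eqref{d bounds} shows that $1/B_\ep$ and $1/B_0$ are both $O(\ep L)$. So $\tau_\ep=O(1/L)$. The other two terms in \eqref{rho} are $O(\ep^2L)$. Theorems \ref{local} and \ref{global} now give the following.

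\begin{cor}\label{CM}
Let $\Phi_m(r)=r^{-a}$ and $r_*=1$.
\begin{enumerate}[(a)]
\item For every $a>1$ and every $c>c_0$ there is a solitary wave of speed $c$. All such waves are positive and, after translation, unimodal.
\item If $a\ge3/2$ and $c-c_0>0$ is small, the solitary wave of speed $c$ is unique up to translation. If $4/3<a<3/2$, the same is true among waves of amplitude at most some $\delta_0(a)>0$.
\item If $1<a<4/3$, the amplitudes of supersonic solitary waves are bounded away from zero. There is a nonzero traveling wave of speed exactly $c_0$ whose profile is $O(|x|^{1-a})$.
\item If $a=3$ and $\ep$ is small, the solitary wave with $c^2=12\zeta(3)+\ep^2\log(1/\ep)$ is
$$
w(x)={\ep^2\log(1/\ep)\over20\,\zeta(3)}\Big[\sech^2\Big({\ep x\over2}\Big)+V_\ep(\ep x)\Big],\qquad\|V_\ep\|_{H^1}\le{C\over\log(1/\ep)}.
$$
\end{enumerate}
\end{cor}

\begin{remark}
Part (d) gives the KdV-type wave suggested by the formal analysis in \cite{IP1} and left open in \cite{AW}. For $a=2$, part (b) shows that the explicit waves of \cite{IP1} are the only solitary waves with speed slightly above $\pi$. For $a\ge3/2$, it shows that any wave from \cite{HMM} with speed slightly above $c_0$ is the long wave $w^c$.

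Some questions remain open. At $a=4/3$ we obtain waves of every supersonic speed, but we do not decide whether their amplitudes can tend to zero. For $4/3<a<3/2$ we do not exclude additional near-sonic waves of large amplitude. We also make no claim about uniqueness far from the speed of sound, or about stability.
\end{remark}

\end{document}
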